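\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\bcol}{\textsc{$b$-Coloring}}
\newcommand{\fallcol}{\textsc{Fall Coloring}}
\newcommand{\gcol}{\textsc{Graph Coloring}}
\newcommand{\cmc}{\textsc{Chained Multicolored Clique}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\qry}[1]{\langle #1\rangle}

\title{The Optimal Exponent for $b$-Coloring\\ Parameterized by Clique-Width}
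\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \bcol{} with $k$ colors can be solved in time $k^{\calO(3^w)}n^{\calO(1)}$ on $n$-vertex graphs given with a clique-width $w$-expression, and that it cannot be solved in time $f(w)n^{o(3^w)}$ unless \textsc{$d$-Clique} has an $f(d)n^{o(d)}$-time algorithm. This sharpens both sides of the bound $n^{2^{\Theta(w)}}$ of Jaffke, Lima, and Lokshtanov [STACS 2021], and it does not use the Exponential Time Hypothesis. By the same methods, the optimal exponent is $\Theta(2^w)$ for tree-width $w$, $\Theta(4^w)$ for Boolean-width $w$, and $2^{w^2/3\pm\calO(w)}$ for rank-width $w$. In these three cases the previous exponent was doubly exponential. For linear clique-width, our lower bound is equivalent to a hypothesis on \cmc. For \fallcol{} we obtain the running time $k^{\calO(3^w)}n^{\calO(1)}$ as well, and exclude $k^{o(3^w)}n^{\calO(1)}$ assuming only $\mathsf{FPT}\neq\mathsf{W}[1]$.
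\end{abstract}

\section{Introduction}
This paper determines, up to a constant factor, the degree of the polynomial needed to solve \bcol{} on graphs of bounded clique-width. In a proper coloring, a \emph{$b$-vertex} is a vertex that has a neighbor of every color other than its own. The coloring is a \emph{$b$-coloring} if every color has a $b$-vertex. Irving and Manlove~\cite{IM} introduced these colorings to analyze a heuristic for \gcol. Given a graph $G$ and an integer $k$, \bcol{} asks for a $b$-coloring of $G$ with exactly $k$ colors, and \textsc{$b$-Chromatic Number} asks for one with at least $k$ colors.

Both problems are $\mathsf{NP}$-complete. Most of their known tractable cases are covered by a theorem of Jaffke, Lima, and Lokshtanov~\cite{JLL}, who solve \bcol{} in time $n^{2^{\calO(w)}}$ when a clique-width $w$-expression is given. Their algorithm enumerates labelings of pairs of $\calO(3^w)$ types, so their analysis gives the exponent $\calO(9^w)$. They also exclude time $n^{2^{o(w)}}$ under the Exponential Time Hypothesis (ETH). Later, Jaffke, Lima, and Sharma~\cite{JLS} proved that the problem is $\mathsf{XNLP}$-complete parameterized by path-width. Balab\'an~\cite{Bal} classified several further parameters, and Balab\'an and Bukor~\cite{BB} adapted the clique-width algorithm to $b^*$-colorings. As far as we know, the running time of~\cite{JLL} has not been improved. It is also the source of the best known bounds for tree-width, Boolean-width, and rank-width, where the conversion to clique-width costs one more exponential.

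Our main contribution is an algorithm with exponent $\calO(3^w)$ together with a matching lower bound. Both are expressed in terms of one invariant of a cut, which we call its \emph{trace number}, and therefore they extend to other width measures. Table~\ref{tab:results} lists the results. The exponent is tight up to a constant factor for clique-width, tree-width, and Boolean-width. For rank-width, the bounds differ by an additive constant in the width. As in~\cite{JLL}, we assume that a decomposition is given. For tree-width and rank-width, an optimal one can be computed in $\mathsf{FPT}$ time~\cite{Bod,HO}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Width $w$ & Exponent from~\cite{JLL} & New exponent & Excluded exponent\\
 & & (Theorems~\ref{thm:alg} and~\ref{thm:tw}) & (Theorem~\ref{thm:lower})\\
\midrule
clique-width & $\calO(9^w)$ & $\calO(3^w)$ & $o(3^w)$\\
tree-width & $2^{2^{\calO(w)}}$ & $\calO(2^w)$ & $o(2^w)$\\
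Boolean-width & $2^{2^{\calO(w)}}$ & $\calO(4^w)$ & $o(4^w)$\\
rank-width & $2^{2^{\calO(w)}}$ & $\calO(2^{w^2/3})$ & $o(2^{(w-\gamma)^2/3})$\\
\bottomrule
\end{tabular}
\caption{The exponent of $n$ in the running time for \bcol. Here $\gamma$ is an absolute constant.}
\label{tab:results}
\end{table}

Refutations of ETH have recently been announced~\cite{Ant,OAI}, so the lower bound of~\cite{JLL} needs a new basis. We assume that \cmc~\cite{BGNS} with parameter $d$ cannot be solved in time $f(d)N^{o(d)}$. This follows from the same assumption for \textsc{$d$-Clique}; see Lampis and Vasilakis~\cite{LV} for the current status of such hypotheses. In the spirit of their work we also give a converse reduction. It shows that our assumption is \emph{equivalent} to our lower bound for linear clique-width, so no weaker assumption yields that bound.

\paragraph*{Fall Coloring.}
A \emph{fall coloring}~\cite{Dun} is a proper coloring in which all vertices are $b$-vertices. The bounds of~\cite{JLL} also hold for the corresponding \fallcol{} problem. We solve it in time $k^{\calO(3^w)}n^{\calO(1)}$, and we exclude time $f(w)k^{o(3^w)}n^{\calO(1)}$ under the Primal Pathwidth ETH of~\cite{LV}, which is a consequence of $\mathsf{FPT}\ne\mathsf{W}[1]$.

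\paragraph*{Comparison with Graph Coloring.}
The classical algorithms for \gcol{} on graphs of bounded clique-width~\cite{KR,Wan} count, for each of the $2^w$ sets of labels, the colors that appear on exactly these labels. Ganian, Hlin\v{e}n\'y, and Obdr\v{z}\'alek~\cite{GHO} handle rank-width by using subspaces in place of label sets. Fomin et al.~\cite{FGLSZ} showed that exponentially many such counters can be exploited in a reduction, and the lower bound of~\cite{JLL} is inherited from theirs. That route cannot lead to the base $3$: with the merging step of Section~\ref{sec:dp}, the classical algorithms run in time $n^{\calO(2^w)}$. Under our assumption, \bcol{} thus requires a strictly larger exponent than \gcol.

\paragraph*{Sketch of the proofs.}
Like~\cite{JLL}, our algorithm stores the number of color classes of each type. Instead of a demand, a type records the set of vertices that the color class \emph{will} dominate from the other side of the cut. Guessing this set is an idea of Bui-Xuan, Telle, and Vatshelle~\cite{BTV1,BTV2}, who use it for partitions into a fixed number of parts. We merge tables one color at a time, which avoids squaring the exponent.

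Most of the work goes into the lower bound. As in~\cite{HSS,JLS}, we force prescribed vertices to be $b$-vertices by allowing only $k$ vertices of degree at least $k-1$. Two such vertices can enforce an inclusion between sets of colors, and systems of inclusions can simulate counters. Each counter needs its own group of colors, and we must be able to retrieve this group many times. We identify a group by what it dominates from the very beginning and from the very end of a linear layout. The two kinds of information share the same labels, which gives $3^w$ groups for $w+\calO(1)$ labels.

\section{Preliminaries}
\paragraph*{Graphs and Colorings.}
Graphs are finite, simple, and nonempty, and $[k]=\{1,\dots,k\}$. For $X\subseteq V(G)$ we let $N_G(X)=\bigcup_{v\in X}N_G(v)$, and we omit the subscript for the input graph $G$. A $k$-coloring is a map $c\colon V(G)\to[k]$. A vertex is a $b$-vertex of a proper $k$-coloring if all $k$ colors appear in its closed neighborhood. We assume $2\le k\le n=|V(G)|$, since the other cases are trivial.

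\subsection{Branch Decompositions and Width Measures}
A \emph{branch decomposition} of $G$ is a rooted tree $T$ whose leaves are the vertices of $G$ and whose internal nodes have two children each. For a node $t$, let $V_t$ be the set of leaves at or below $t$. The \emph{cut graph} $H_t$ is the bipartite graph with sides $V_t$ and $V(G)\setminus V_t$ that contains the edges of $G$ between these sides. We call $T$ \emph{linear} if every internal node has a leaf child. A vertex order gives a linear branch decomposition whose sets $V_t$ are the prefixes and the singletons.

Let $H$ be a bipartite graph with sides $(I,J)$. Its \emph{matrix} is the $I\times J$ adjacency matrix over $\mathbb F_2$, and its \emph{rank} is the rank of this matrix. We let $\nec(H)=|\{N_H(X): X\subseteq I\}|$. Exchanging $I$ and $J$ does not change this number, see~\cite{BTV1}. The \emph{module-width}, \emph{Boolean-width}, and \emph{rank-width} of $T$ are the maxima, over all nodes $t$, of the number of distinct rows in the matrix of $H_t$, of $\log_2\nec(H_t)$, and of the rank of $H_t$, respectively.

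A \emph{$w$-expression} builds a graph with vertex labels in $[w]$ by creating vertices, taking disjoint unions, joining two labels completely, and relabeling. Clique-width is the least $w$ for which there is such an expression. An expression is \emph{linear} if every union adds a single vertex. We use two standard facts, cf.~\cite{Rao}. The unions of a $w$-expression form a branch decomposition of module-width at most $w$, which is linear if the expression is. Conversely, a vertex order of module-width $w$ gives a linear $(w+1)$-expression: keep one label per distinct row, create the next vertex with a spare label, add its edges, and merge labels. For tree decompositions, nice tree decompositions, and path decompositions we refer to~\cite{Book}.

\subsection{Hypotheses}
Throughout, $f$ denotes a computable function, and $o(\cdot)$ is effective, as in~\cite{LV}.

An instance of \cmc{} consists of $m$ \emph{layers} of $d$ variables each, a domain $\{0,\dots,M\}$ with $M\ge1$, and a set of \emph{forbidden pairs} $\{(x,u),(x',u')\}$. Here $x$ and $x'$ are distinct variables in the same layer or in consecutive layers, and $u,u'$ are values. The question is whether the variables can be assigned values so that no forbidden pair occurs. In graph terms, the $N=md(M+1)$ variable--value pairs are the vertices and the forbidden pairs are the non-edges.

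\begin{hypothesis}[Chained Clique Hypothesis, CCH]
There is no algorithm that solves \cmc{} in time $f(d)N^{o(d)}$.
\end{hypothesis}

The case $m=1$ contains \textsc{$d$-Clique}. Hence CCH holds unless \textsc{$d$-Clique} can be solved in time $f(d)n^{o(d)}$. For \fallcol{} we use the following assumption.

\begin{hypothesis}[Primal Pathwidth ETH, pw-ETH~\cite{LV}]
There is no algorithm that, given a $3$-CNF formula $\varphi$ and a path decomposition of width $p$ of its primal graph, decides satisfiability in time $2^{o(p)}|\varphi|^{\calO(1)}$.
\end{hypothesis}

Lampis and Vasilakis~\cite{LV} prove that pw-ETH is equivalent to $\mathsf{XNLP}\not\subseteq\mathsf{FPT}$. In particular, it follows from $\mathsf{FPT}\neq\mathsf{W}[1]$.

\section{Parameterized by the Trace Number}
In this section we give an algorithm that works on any branch decomposition. The width measures enter only in the analysis of its running time.

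\subsection{Traces}
\begin{definition}[Trace]
A \emph{trace} of a bipartite graph $H$ is a set $N_H(S)$, where $S$ is an independent set of $H$. The \emph{trace number} $\tau(H)$ is the number of traces of $H$. The trace number of a branch decomposition is $\max_t\tau(H_t)$.
\end{definition}

The extremal examples in the next lemma will be used in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:traces}
Let $H$ be a bipartite graph with sides $(I,J)$, and let $w$ be a positive integer.
\begin{enumerate}
\item If the matrix of $H$ has at most $w$ distinct rows, or $H$ has a vertex cover of size at most $w$, then $\tau(H)\le3^w$. A matching with $w$ edges has $3^w$ traces.
\item We have $\tau(H)\le\nec(H)^2$. There is a bipartite graph with $\nec=2^w$ that has fewer than $2^{w+1}$ vertices and at least $4^w/2$ traces.
\item If $H$ has rank at most $w$, then $\tau(H)=\calO(2^{w^2/3})$. There is a bipartite graph of rank $w$ that has $2^{w+1}$ vertices and at least $2^{\lfloor w^2/3\rfloor}$ traces.
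\end{enumerate}
\end{lemma}
\begin{proof}
(1) In both cases $E(H)$ is a union of at most $w$ complete bipartite graphs. An independent set $S$ meets each of them on the first side only, on the second side only, or not at all. These choices determine $N_H(S)$. In a matching, all $3^w$ choices occur and give different traces.

(2) The upper bound follows from $N_H(S)=N_H(S\cap I)\cup N_H(S\cap J)$. For the example, let $q=2^w-1$, and for $a,b\in[q]$ make $i_a$ adjacent to $j_b$ if $a\ge b$. Then $\nec=q+1$. For $0\le a<b\le q+1$, consider the set $\{i_a,j_b\}$, where $i_0$ and $j_{q+1}$ are omitted. These sets are independent and have distinct neighborhoods, and there are $\binom{q+2}{2}\ge4^w/2$ of them.

(3) Choose vectors $x_i,y_j\in\mathbb F_2^w$ such that $ij\in E(H)$ if and only if $x_i\cdot y_j=1$. For a set $S$, let $U$ and $W$ be the spans of the vectors of $S\cap I$ and $S\cap J$. Then $S$ is independent if and only if $U\perp W$, and
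\[N_H(S)=\{j: y_j\notin U^\perp\}\cup\{i:x_i\notin W^\perp\}.\]
So $\tau(H)$ is at most the number of orthogonal pairs $(U,W)$ of subspaces. Equality holds if every vector occurs once on each side, and this is our example.

The number of $a$-dimensional subspaces of $\mathbb F_2^w$ lies between $2^{a(w-a)}$ and $4\cdot2^{a(w-a)}$. Hence the number of orthogonal pairs of dimensions $a$ and $b$ lies between $2^e$ and $16\cdot2^e$, where $c=w-a-b\ge0$ and
\[e=ab+bc+ca=\tfrac{w^2}{3}-\tfrac12\Big(\big(a-\tfrac w3\big)^2+\big(b-\tfrac w3\big)^2+\big(c-\tfrac w3\big)^2\Big).\]
Summing over $a$ and $b$ gives $\calO(2^{w^2/3})$. Taking $a,b,c$ as equal as possible gives $e=\lfloor w^2/3\rfloor$.
\end{proof}

\begin{lemma}\label{lem:list}
The traces of $H$ can be listed, each with an independent set that produces it, in time polynomial in $|V(H)|$ and $\tau(H)$.
\end{lemma}
\begin{proof}
List the sets $N_H(X)$ with $X\subseteq I$, keeping one representative $X$ for each, by adding the vertices of $I$ one at a time and removing duplicates. Do the same for $J$. Each list has at most $\tau(H)$ members. For $X\subseteq I$ and $Y\subseteq J$, independence of $X\cup Y$ is equivalent to $N_H(X)\cap Y=\emptyset$, and also to $X\cap N_H(Y)=\emptyset$. It is therefore preserved when first $X$ and then $Y$ is replaced by its representative. So it suffices to try all pairs of representatives.
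\end{proof}

\subsection{$t$-Types, $t$-Signatures, and Compatibility}
Fix a graph $G$ with a branch decomposition $T$. For a node $t$ and a set $C\subseteq V(G)$, let
\[P_t(C)=N(C\cap V_t)\setminus V_t\qquad\text{and}\qquad F_t(C)=N(C\setminus V_t)\cap V_t.\]
Their union is $N_{H_t}(C)$, which is a trace of $H_t$ if $C$ is independent.

\begin{definition}[$t$-Type, $t$-Signature]
A \emph{$t$-type} is a triple $(P,F,\xi)$ such that $P\subseteq V(G)\setminus V_t$, $F\subseteq V_t$, the set $P\cup F$ is a trace of $H_t$, and $\xi\in\{0,1\}$. A \emph{$t$-signature} is a multiset of $k$ $t$-types.
\end{definition}

The bit $\xi$ records that a $b$-vertex of the color has been found in $V_t$.

\begin{definition}[Compatible types]
Let $t$ have children $r$ and $s$. A triple consisting of a $p$-type $(P_p,F_p,\xi_p)$ for each $p\in\{t,r,s\}$ is \emph{compatible} if $\xi_t=\max(\xi_r,\xi_s)$ and
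\begin{equation}\label{eq:comp}
P_t=(P_r\cup P_s)\setminus V_t,\qquad F_r=(F_t\cup P_s)\cap V_r,\qquad F_s=(F_t\cup P_r)\cap V_s.
\end{equation}
\end{definition}

Since $V_t$ is the disjoint union of $V_r$ and $V_s$, the sets $P_p(C)$ and $F_p(C)$ satisfy~\eqref{eq:comp} for every $C\subseteq V(G)$.

\begin{definition}[Certificate]
A signature at a leaf $v$ is \emph{valid} if it consists of one type $(N(v),\emptyset,\xi)$ and $k-1$ types of the form $(\emptyset,F,0)$, where all of the latter have $F=\{v\}$ if $\xi=1$. A \emph{certificate} assigns a $t$-type $\sigma_t(i)$ to every node $t$ and color $i\in[k]$ such that:
\begin{enumerate}
\item at every leaf, the $k$ types form a valid signature;
\item for every node $t$ with children $r,s$ and every $i$, the triple $(\sigma_t(i),\sigma_r(i),\sigma_s(i))$ is compatible;
\item at the root, all $k$ types equal $(\emptyset,\emptyset,1)$.
\end{enumerate}
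\end{definition}

\begin{lemma}\label{lem:cert}
The graph $G$ has a $b$-coloring with $k$ colors if and only if there is a certificate.
\end{lemma}
\begin{proof}
Given a $b$-coloring with classes $C_1,\dots,C_k$, let $\sigma_t(i)=(P_t(C_i),F_t(C_i),\xi)$, where $\xi=1$ if and only if $V_t$ contains a $b$-vertex of color $i$. At a leaf $v$, we have $F_v(C_i)=\{v\}$ exactly when $v$ has a neighbor of color $i$. This gives the first condition, and the other two are immediate.

Conversely, take a certificate. For every leaf $v$, choose a color $c(v)$ that plays the role of $(N(v),\emptyset,\xi)$ in the valid signature, and let $C_i=c^{-1}(i)$. At the leaves, the first component of $\sigma_t(i)$ equals $P_t(C_i)$. By~\eqref{eq:comp} and induction towards the root, this holds at all nodes. At the root, the second component is $\emptyset=F_t(C_i)$. By~\eqref{eq:comp} and induction towards the leaves, it equals $F_t(C_i)$ at all nodes.

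For $v\in C_i$ we now get $F_v(C_i)=\emptyset$, so $c$ is proper. Each color $i$ has bit $1$ at the root, and hence at some leaf $v$. Validity implies that $c(v)=i$ and that $F_v(C_j)=\{v\}$ for all $j\ne i$. Thus $v$ is a $b$-vertex of color $i$.
\end{proof}

\subsection{The Algorithm}\label{sec:dp}
Let $\tau$ be the trace number of $T$. We first list the at most $2\tau$ types of each node using Lemma~\ref{lem:list}.

\paragraph*{Table entries.}
Let $\tab[t]$ be the set of $t$-signatures that arise from assignments satisfying the first two conditions of a certificate on the subtree rooted at $t$. By Lemma~\ref{lem:cert}, the answer is yes if and only if the table at the root contains the signature with $k$ copies of $(\emptyset,\emptyset,1)$.

\paragraph*{Leaves.} The table consists of the valid signatures.

\paragraph*{Internal nodes.}
Let $t$ have children $r$ and $s$. A list of $j$ compatible triples defines three multisets of size $j$, one per coordinate. Let $\mathcal R_j$ be the set of all triples of multisets that arise in this way. Then $\mathcal R_0$ has one element, and we obtain $\mathcal R_{j+1}$ by adding each compatible triple to each element of $\mathcal R_j$ and removing duplicates. We have
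\begin{equation}\label{eq:rec}
\tab[t]=\{\sig_t:(\sig_t,\sig_r,\sig_s)\in\mathcal R_k\text{ for some }\sig_r\in\tab[r],\ \sig_s\in\tab[s]\}.
\end{equation}
The inclusion from left to right follows by restricting an assignment to the two subtrees. For the other inclusion, take $k$ compatible triples that give $(\sig_t,\sig_r,\sig_s)$, and assignments on the two subtrees that give $\sig_r$ and $\sig_s$. Permute the colors in each subtree separately, so that $\sigma_r(i)$ and $\sigma_s(i)$ agree with the $i$-th triple. That triple then supplies $\sigma_t(i)$.

\medskip
At each node there are at most $\binom{k+2\tau}{k}\le(k+1)^{2\tau}$ multisets of at most $k$ types. The cube of this number bounds the size of every $\mathcal R_j$. Together with Lemma~\ref{lem:traces}, this proves the following.

\begin{theorem}\label{thm:alg}
Given a branch decomposition of trace number $\tau$, \bcol{} can be solved in time $\binom{k+2\tau}{k}^3(n\tau)^{\calO(1)}\le k^{\calO(\tau)}n^{\calO(1)}$. In particular, it can be solved in time
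\begin{enumerate}
\item $k^{\calO(3^w)}n^{\calO(1)}$, given a $w$-expression or a decomposition of module-width $w$;
\item $k^{\calO(4^w)}n^{\calO(1)}$, given a decomposition of Boolean-width $w$;
\item $k^{\calO(2^{w^2/3})}n^{\calO(1)}$, given a decomposition of rank-width $w$.
\end{enumerate}
\end{theorem}

\subsection{Tree-Width}
For tree-width we can do better than the trace number, because few colors meet a bag.

\begin{theorem}\label{thm:tw}
\bcol{} can be solved in time $k^{\calO(2^w)}n^{\calO(1)}$ on graphs of tree-width $w$.
\end{theorem}
\begin{proof}
In time $2^{\calO(w^3)}n$, compute a nice tree decomposition of width $w$ with an empty root bag~\cite{Bod,Book}. We convert it to a branch decomposition in the usual way. Attach each vertex as a new leaf to the node that forgets it, delete the old nodes with no new leaf below them, and suppress the nodes with one child. For a remaining internal node $t$, the set $V_t$ consists of the vertices forgotten at or below $t$, and its outside neighbors lie in the bag of $t$. Thus for every node $t$ we know a vertex cover $Z_t$ of $H_t$ of size at most $w+1$, where $Z_v=\{v\}$ at a leaf $v$. By Lemma~\ref{lem:traces}, each node has at most $2\cdot3^{w+1}$ types.

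Call a $t$-type $(P,F,\xi)$ \emph{exceptional} if $P\cup F\not\subseteq Z_t$. At most $2^{w+2}$ types are not exceptional. If $C\cap Z_t=\emptyset$, then $N_{H_t}(C)\subseteq Z_t$. So the certificate built from a $b$-coloring in Lemma~\ref{lem:cert} gives exceptional types to at most $w+1$ colors at each node.

Run the algorithm above, but discard every table entry and every element of $\mathcal R_j$ in which some multiset has more than $w+1$ exceptional members, counted with multiplicity. This creates no false positives. The certificate just described survives, since the restriction is inherited by sub-multisets. The number of multisets per node is now at most $(k+1)^{2^{w+2}}(2\cdot3^{w+1}+1)^{w+1}=k^{\calO(2^w)}$.
\end{proof}

\section{Hardness}\label{sec:hard}
Fix an instance $\calI$ of \cmc{} with $m$ layers of $d$ variables and domain $\{0,\dots,M\}$. We first express $\calI$ by inclusions between sets of colors. This encoding has constant width, but it relies on repeated access to one fixed partition of the colors. We then show how $b$-vertices enforce inclusions. Finally we provide access to the partition, and only this step depends on the width measure.

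\subsection{Inclusion Systems}
\begin{definition}[Inclusion system]
An \emph{inclusion system} consists of pairwise disjoint, possibly empty, sets of vertices called \emph{blocks}, and a sequence of \emph{constraints}
\[X_1\sqcup\dots\sqcup X_p\subseteq Y_1\cup\dots\cup Y_q,\]
where the $X_i$ are distinct blocks, the $Y_j$ are blocks, and $p+q\le5$. A \emph{solution} gives each block $X$ a set $c(X)$ of exactly $|X|$ colors such that, in each constraint, the sets $c(X_i)$ are pairwise disjoint and contained in $\bigcup_jc(Y_j)$.

A block is \emph{alive} from the first to the last constraint in which it occurs. The \emph{width} of the system is the largest number of blocks alive at one constraint.
\end{definition}

Let $\calA$ be a set of at least $4d+2$ \emph{addresses}, to be chosen later, and let $\Omega$ be a block of size $|\calA|M$. Our systems begin with the constraint $\Omega\subseteq\Omega$. Every other block $X$ is introduced by the constraint $X\subseteq\Omega$ just before its first use. We leave these constraints implicit. The left side of each constraint will contain at most $|\Omega|$ vertices.

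Let $a_1,a_2,\dots$ enumerate $\calA$. A \emph{sweep} consists of new blocks $Q_a$ of size $M$ for $a\in\calA$, new blocks $U_j$ of size $jM$ for $0\le j\le|\calA|$, and the constraints
\begin{equation}\label{eq:sweep}
U_{j-1}\sqcup Q_{a_j}\subseteq U_j\qquad(j=1,\dots,|\calA|).
\end{equation}
In any solution, $(c(Q_a))_{a\in\calA}$ is a partition of $c(\Omega)$. Writing $\qry a$ in a constraint means that we insert a new sweep just before the constraint and use its block $Q_a$. A solution is \emph{faithful} if, for every $a$, the set $c(Q_a)$ is the same in all sweeps. We then denote this set by $\Pi_a$.

\begin{lemma}\label{lem:system}
In time polynomial in $N$ and $|\calA|$, one can construct an inclusion system $\Sigma$ of width $\calO(1)$ that has a faithful solution if and only if $\calI$ is a yes-instance.
\end{lemma}
\begin{proof}
We use $2d$ \emph{registers}. The $i$-th variable of a layer is kept in register $i$ if the layer is odd, and in register $d+i$ otherwise. Pick distinct addresses $\on$, $\off$, and $\rho^+,\rho^-$ for $\rho\in[2d]$. We analyze the constraints below for an arbitrary fixed partition $(\Pi_a)_{a \in \calA}$ into sets of size $M$. A block $S$ of size $2dM$ \emph{encodes} $(u_1,\dots,u_{2d})$ if
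\[|c(S)\cap \Pi_{\rho^+}|=u_\rho\quad\text{and}\quad|c(S)\cap \Pi_{\rho^-}|=M-u_\rho\qquad\text{for all }\rho\in[2d].\]
In that case $c(S)$ avoids $\Pi_\on$ and $\Pi_\off$. We maintain a current block $S$ that encodes a vector, using three operations.

\emph{Initializing.} Take blocks $S_\rho$ of size $\rho M$ for $0\le\rho\le2d$, and add $S_\rho\subseteq S_{\rho-1}\cup\qry{\rho^-}$ for $\rho=1,\dots,2d$. The sizes force equality in each step. So $S=S_{2d}$ encodes the zero vector.

\emph{Guessing register $\rho$.} Take a new block $S'$ of size $2dM$, add
\[S'\subseteq S\cup\qry{\rho^+}\cup\qry{\rho^-},\qquad S\subseteq S'\cup\qry{\rho^+}\cup\qry{\rho^-},\]
and make $S'$ the current block. These constraints say exactly that $c(S)$ and $c(S')$ agree outside $\Pi_{\rho^+}\cup \Pi_{\rho^-}$. Hence $S'$ encodes a vector that agrees with the old one outside coordinate $\rho$, and all values in $\{0,\dots,M\}$ are possible in that coordinate.

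\emph{Forbidding a pair.} The condition ``$u_\rho\neq u$ or $u_{\rho'}\ne u'$'' is the disjunction of the four inequalities $|c(S)\cap \Pi_a|\ge v$ with
\[(a,v)\in\{(\rho^+,u+1),\ (\rho^-,M-u+1),\ ({\rho'}^+,u'+1),\ ({\rho'}^-,M-u'+1)\}.\]
For each of the four in turn, take new blocks $z,e_1,\dots,e_v,y_1,\dots,y_v$ of size one and $C_j$ of size $j$ for $0\le j\le v$. For $j=1,\dots,v$ add
\[C_{j-1}\sqcup e_j\subseteq C_j,\qquad y_j\subseteq z\cup e_j,\qquad y_j\subseteq\qry\off\cup\qry a,\]
and then add $C_v\subseteq S$. The constraints on the blocks $C_j$ say that $e_1,\dots,e_v$ have distinct colors from $c(S)$. Such colors exist, since $v\le M+1\le|S|$. If the color of $z$ is in $\Pi_\off$, we can satisfy the remaining constraints by giving this color to every $y_j$. If the color of $z$ is in $\Pi_\on$, then $y_j$ must take the color of $e_j$, which must then lie in $\Pi_a$. So in this case the constraints can be satisfied if and only if $|c(S)\cap \Pi_a|\ge v$.

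Let $z_1,\dots,z_4$ be the four blocks $z$. Take a new block $y$ of size one and add $y\subseteq\qry\on$ and $y\subseteq z_1\cup z_2\cup z_3\cup z_4$. These say that some $z_i$ has its color in $\Pi_\on$. Hence the whole operation can be satisfied if and only if one of the four inequalities holds.

To build $\Sigma$, initialize and then process the layers in order. For each layer, guess its $d$ registers, and then forbid each forbidden pair that lies within this layer or between this layer and the previous one. By the above, faithful solutions exist exactly when some assignment avoids all forbidden pairs. Only one block of each sweep outlives that sweep, and it is used in the next constraint outside the sweeps. Apart from $\Omega$, the current block, and $z_1,\dots,z_4$, each step of an operation keeps only a constant number of blocks alive. So the width is $\calO(1)$.
\end{proof}

From now on, the addresses are distinct subsets of a finite set $\Phi$ of \emph{features}. The next lemma shows that one-sided tests suffice to make a solution faithful.

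\begin{lemma}\label{lem:count}
Consider a solution of $\Sigma$. Suppose there are color sets $K_\phi$, for $\phi\in\Phi$, such that
\begin{enumerate}
\item $|K_\phi|\le M\cdot|\{a\in\calA:\phi\in a\}|$, and
\item in every sweep, $c(Q_a)\subseteq K_\phi$ whenever $\phi\in a$.
\end{enumerate}
Then the solution is faithful.
\end{lemma}
\begin{proof}
Fix a sweep. Its sets $c(Q_a)$ are disjoint and have size $M$, so the two conditions give $K_\phi=\bigcup_{a\ni\phi}c(Q_a)$. Thus a color $x\in c(\Omega)$ lies in $c(Q_a)$ if and only if $a=\{\phi:x\in K_\phi\}$. This condition does not depend on the sweep.
\end{proof}

\subsection{From Inclusions to $b$-Vertices}
Let $k\ge|\Omega|+3$. Consider a constraint, and let $A$ and $B$ be the unions of the blocks on its left and right side. Its \emph{gadget} consists of two adjacent new vertices, the \emph{left hub} $g$ and the \emph{right hub} $h$, and $k-2-|A|$ new \emph{padding vertices} adjacent to both $g$ and $h$. We make $g$ adjacent to all of $A$, and $h$ adjacent to all of $B$. Left hubs and padding vertices get no other neighbors in the graphs $G_k$ below. A \emph{hub coloring} is a proper $k$-coloring in which all hubs are $b$-vertices.

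\begin{lemma}\label{lem:gadget}
Let $B^*\supseteq B$ be the set of neighbors of $h$ other than $g$ and the padding vertices.
\begin{enumerate}
\item Every hub coloring $c$ is injective on $A$ and satisfies $c(A)\subseteq c(B^*)$.
\item Suppose that $A\cup B^*\cup\{g,h\}$ is colored so that $c$ is injective on $A\cup\{g,h\}$ and $c(A)\subseteq c(B^*)$. Then the padding vertices can be colored properly so that $g$ and $h$ become $b$-vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed neighborhood of $g$ has exactly $k$ vertices, so in a hub coloring they have distinct colors. In particular, the colors of $A$ do not appear on $g$, on $h$, or on the padding. As $h$ is a $b$-vertex, they appear on $B^*$. For the second part, give the padding vertices the $k-2-|A|$ colors that are missing from $A\cup\{g,h\}$.
\end{proof}

\begin{definition}[Realization]\label{def:real}
A \emph{realization} of $\calI$ is a family of graphs $G_k$, for $k\ge|\Omega|+3$, with the same block vertices and the same hubs, such that for every $k$:
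\begin{enumerate}
\item every other vertex has at most two neighbors, all of them hubs;
\item if $G_k$ has a hub coloring, then $\calI$ is a yes-instance;
\item if $\calI$ is a yes-instance, then every proper coloring of the subgraph induced by the hubs with colors from $\{|\Omega|+1,\dots,k\}$ extends to a hub coloring of $G_k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stars}
Take a realization with $n_1\ge|\Omega|$ block vertices and $n_2$ hubs, and let $k=n_1+n_2+3$. Let $G$ be the disjoint union of $G_k$ and $k-n_2$ stars with $k-1$ leaves each. Then $G$ has a $b$-coloring with $k$ colors if and only if $\calI$ is a yes-instance. It has no $b$-coloring with more than $k$ colors.
\end{lemma}
\begin{proof}
Only the hubs and the centers of the stars can have degree at least $k-1$, and there are exactly $k$ of them. So there is no $b$-coloring with more than $k$ colors, and in a $b$-coloring with $k$ colors all of them are $b$-vertices. Such a coloring restricts to a hub coloring of $G_k$, so $\calI$ is a yes-instance.

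Conversely, give the hubs distinct colors greater than $|\Omega|$ and extend to a hub coloring. Give the $k-n_2$ colors not used on hubs to the centers, one each. Color the leaves of each star with all the colors other than that of its center.
\end{proof}

\subsection{Path-Width}
\begin{lemma}\label{lem:pw}
There is a realization of $\calI$ in which $G_k$ has a path decomposition of width $\log_2d+\calO(1)$. Both can be constructed in time polynomial in $N$ and $k$.
\end{lemma}
\begin{proof}
Let $w=\lceil\log_2(4d+2)\rceil$, let $\Phi=[w]$, and let $\calA$ consist of all subsets of $\Phi$. Add to $\Sigma$ a block $B_\phi$ of size $2^{w-1}M$ for each $\phi\in\Phi$. In every sweep, directly after the constraint~\eqref{eq:sweep} for $Q_a$, add the constraints $Q_a\subseteq B_\phi$ for $\phi\in a$. The new system has width $w'=w+\calO(1)$. All its solutions are faithful by Lemma~\ref{lem:count}, applied with $K_\phi=c(B_\phi)$. Conversely, a faithful solution of $\Sigma$ extends to it by $c(B_\phi)=\bigcup_{a\ni\phi}\Pi_a$. So the new system has a solution if and only if $\calI$ is a yes-instance.

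Number its constraints. If a block $X$ occurs in the constraints $j_1<\dots<j_q$, replace it by copies $X^1,\dots,X^q$, use $X^i$ in constraint $j_i$, and add the \emph{copy constraints} $X^i\subseteq X^{i+1}$. We say that this copy constraint \emph{spans} the interval $[j_i,j_{i+1}]$. Let $G_k$ consist of the copies and the gadgets of all constraints.

In a hub coloring, $X^1$ is colored injectively, since it is the left side of the constraint that introduces $X$. By Lemma~\ref{lem:gadget}, all copies of $X$ receive the same set of colors, and these sets form a solution. Conversely, take a solution with $c(\Omega)=[|\Omega|]$ and color each copy of $X$ bijectively with $c(X)$. Lemma~\ref{lem:gadget} then gives the third condition of Definition~\ref{def:real}. So we have a realization.

Let $W_j$ contain the two hubs of constraint $j$, the left hubs of the copy constraints whose interval starts at $j$, and the right hubs of those whose interval contains $j$. A block that is alive at $j$ contributes one hub if it does not occur in constraint $j$, and at most three otherwise. Hence $|W_j|\le w'+12$. Each hub lies in consecutive sets $W_j$, and adjacent hubs share such a set. The other vertices are pairwise nonadjacent, and each has its whole neighborhood in one set $W_j$. For each such vertex $v$, insert the bag $W_j\cup\{v\}$ after $W_j$. This gives a path decomposition of width at most $w'+12$.
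\end{proof}

\subsection{Clique-Width, Boolean-Width, and Rank-Width}\label{sec:template}
Let $H$ be any bipartite graph with sides $(I,J)$ and $\tau(H)\ge4d+2$. We construct a realization whose cuts are, up to a part of constant complexity, copies of $H$ with repeated vertices. Let $\Phi=V(H)$, and let $\calA$ be the set of traces of $H$. For each $a\in\calA$, fix an independent set $D_a$ of $H$ with $N_H(D_a)=a$, using Lemma~\ref{lem:list}. Starting from $\Sigma$, we build $G_k$ in four steps.

\begin{enumerate}
\item \emph{Reference blocks.} Directly after the first constraint, process the addresses $a$ one at a time. Introduce a block $L_a$ of size $M$, and for each $i\in D_a\cap I$ a block $L_{a,i}$ of size $M$ with the constraint $L_{a,i}\subseteq L_a$. At the end of the system, do the same with blocks $R_a$ and $R_{a,j}$ for $j\in D_a\cap J$. The width remains constant. The vertices of $L_{a,i}$ get the \emph{tag} $i$, and those of $R_{a,j}$ get the tag $j$. Build the gadgets of all constraints.

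\item \emph{Probes.} In every sweep, directly after the constraint~\eqref{eq:sweep} for $Q_a$, insert one \emph{probe} for each $\phi\in a$. A probe is a gadget with $A=Q_a$ and $B=\emptyset$ whose right hub gets the tag $\phi$. Probes impose no condition on solutions of the system, but we regard $Q_a$ as alive at its probes.

\item \emph{Guards.} For each probe add a third hub, its \emph{guard}. The guard is adjacent to the right hub of the probe, to all of $\Omega$, and to $k-2-|\Omega|$ new leaves.

\item \emph{Tag edges.} Order the vertices by going through the constraints and probes. For each of them, list first the blocks that occur there for the first time, then its hubs, and then its padding vertices and leaves. Add a \emph{tag edge} $uv$ whenever $u$ precedes $v$, the tag of $u$ is some $i\in I$, the tag of $v$ is some $j\in J$, and $ij\in E(H)$.
\end{enumerate}

The tag edges connect probes to reference blocks, which is how probes recognize colors. They also connect probes to probes, and reference blocks to reference blocks. These additional edges make every cut contain one copy of $H$ rather than two. The guards ensure that the edges between probes do no harm.

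\begin{lemma}\label{lem:template}
The graphs $G_k$ form a realization of $\calI$.
\end{lemma}
\begin{proof}
The first condition of Definition~\ref{def:real} is clear. For the second, let $c$ be a hub coloring. The hubs of constraints have no tags. So by Lemma~\ref{lem:gadget}, the coloring is injective on each block and gives a solution of the system. Each guard has degree exactly $k-1$, so its closed neighborhood is colored injectively. It follows that no guard and no tagged hub has a color in $c(\Omega)$. Define
\[K_j=\bigcup_{a\ni j}c(L_a)\quad(j\in J),\qquad K_i=\bigcup_{a\ni i}c(R_a)\quad(i\in I).\]
These sets satisfy the size bound of Lemma~\ref{lem:count}.

Consider a probe of a block $Q_a$ whose right hub $h$ has tag $j\in J$, and let $x\in c(Q_a)$. By Lemma~\ref{lem:gadget}, the color $x$ appears on the guard or on a vertex joined to $h$ by a tag edge. Since $x\in c(\Omega)$, this vertex is neither a guard nor a tagged hub. So it lies in a block $L_{a',i}$ with $ij\in E(H)$. Then $j\in N_H(D_{a'})=a'$, and hence $x\in c(L_{a'})\subseteq K_j$. The case of a tag in $I$ is symmetric, using the blocks $R_{a',j}$. By Lemma~\ref{lem:count} the solution is faithful, and by Lemma~\ref{lem:system}, $\calI$ is a yes-instance.

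For the third condition, take a faithful solution of $\Sigma$ with $c(\Omega)=[|\Omega|]$. Assign $\Pi_a$ to all of $L_a$, $L_{a,i}$, $R_a$, and $R_{a,j}$, and color every block bijectively with its set. An edge between block vertices joins some $L_{a,i}$ to some $R_{a',j}$ with $ij\in E(H)$. Since $D_a$ is independent, we have $a\ne a'$, so its endpoints have different colors. Thus we have a proper coloring of the blocks and hubs once we add the given colors of the hubs.

Consider a probe of $Q_a$ with tag $\phi\in a$. Some $\psi\in D_a$ is adjacent to $\phi$ in $H$. The blocks $L_{a,i}$ precede all probes and the blocks $R_{a,j}$ follow them. So the right hub of the probe is adjacent to all of $L_{a,\psi}$ if $\psi\in I$, and to all of $R_{a,\psi}$ if $\psi\in J$. In either case it sees $\Pi_a=c(Q_a)$. The second part of Lemma~\ref{lem:gadget} therefore applies to all probes, as well as to all constraints. Finally, give the leaves of each guard the colors missing from its closed neighborhood.
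\end{proof}

\begin{lemma}\label{lem:cuts}
There is an absolute constant $\kappa$ with the following property. Append any number of disjoint stars to the vertex order of $G_k$, one after the other and each with its center first. Then the order has module-width at most $|I|+\kappa+1$, Boolean-width at most $\log_2\nec(H)+\kappa$, and rank-width at most $\operatorname{rank}(H)+\kappa$.
\end{lemma}
\begin{proof}
Singleton cuts are trivial, so fix a prefix $X$. The matrix of its cut is the sum of two matrices $E_0$ and $E_1$ with disjoint supports, where $E_1$ contains the tag edges and $E_0$ all other edges. Every vertex of $X$ precedes every vertex outside $X$. Hence $E_1$ arises from the matrix of $H$ by deleting and repeating rows and columns and adding zero rows and columns.

Call a vertex of $X$ \emph{open} if its row in $E_0$ is nonzero. If $X$ ends within a star, only its center can be open. Otherwise $X$ ends within the part of the order belonging to some constraint or probe. An open vertex is then one of the at most three hubs of that part, or lies in $\Omega$, or lies in a block alive there. Vertices of $X$ in the same block have the same row in $E_0$ and the same tag, if any. So the open vertices form at most $\kappa=\calO(1)$ groups, within each of which the rows agree in both matrices.

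Thus $E_0$ has at most $\kappa$ distinct nonzero rows. Adding it to $E_1$ increases the rank by at most $\kappa$ and multiplies $\nec$ by at most $2^\kappa$. A vertex that is not open has a zero row unless it has a tag in $I$, in which case the tag determines the row. This gives the bound on module-width.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $\gamma$ such that, unless CCH fails, neither \bcol{} nor \textsc{$b$-Chromatic Number} can be solved in time
\begin{enumerate}
\item $f(w)n^{o(3^w)}$, given a linear $w$-expression;
\item $f(w)n^{o(2^w)}$, given a path decomposition of width at most $w$;
\item $f(w)n^{o(4^w)}$, given a linear branch decomposition of Boolean-width at most $w$;
\item $f(w)n^{o(2^{(w-\gamma)^2/3})}$, given a linear branch decomposition of rank-width at most $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), combine Lemmas~\ref{lem:pw} and~\ref{lem:stars}. For (1), (3), and (4), let $H$ be the smallest of the corresponding examples in Lemma~\ref{lem:traces} that has at least $4d+2$ traces. Both $|V(H)|$ and $\tau(H)$ are polynomial in $d$. Combine Lemmas~\ref{lem:template},~\ref{lem:cuts}, and~\ref{lem:stars}.

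In each case we obtain, in time $N^{\calO(1)}$, an instance equivalent to $\calI$ together with a decomposition. Its width is at most
\[\log_3d+\gamma,\qquad\log_2d+\gamma,\qquad\log_4d+\gamma,\qquad\sqrt{3\log_2d}+\gamma,\]
respectively, for an absolute constant $\gamma$. Any of the listed algorithms would therefore decide $\calI$ in time $f'(d)N^{o(d)}$ for a computable function $f'$.
\end{proof}

\subsection{The Hypothesis Is Necessary}
\begin{proposition}\label{prop:converse}
If CCH fails, then \bcol{} can be solved in time $f(\tau)n^{o(\tau)}$, given a linear branch decomposition of trace number at most $\tau$. Consequently, each of the lower bounds (1) and (3) of Theorem~\ref{thm:lower} is equivalent to CCH.
\end{proposition}
\begin{proof}
We express the recurrence~\eqref{eq:rec} as an instance of \cmc. The internal nodes form a path, which we traverse towards the root. For each such node $t$, with children $r$ and $s$, create the layers $(t,1),\dots,(t,k)$. Layer $(t,i)$ has the following variables.
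\begin{itemize}
\item One variable whose value is a compatible triple at $t$.
\item For each $p\in\{t,r,s\}$ and each $p$-type, a counter with value $(\mathit{old},\mathit{new},\mathit{total})\in\{0,\dots,k\}^3$.
\item For each leaf child, one variable whose value is a valid signature. A leaf has at most six types, so there are $k^{\calO(1)}$ such values.
\end{itemize}
For each counter, require that $\mathit{new}-\mathit{old}$ is $1$ if the chosen triple has its type at $p$, and $0$ otherwise. Require $\mathit{old}=0$ if $i=1$, and $\mathit{new}=\mathit{total}$ if $i=k$. If $i>1$, require that $\mathit{old}$ and $\mathit{total}$ equal $\mathit{new}$ and $\mathit{total}$ of the previous layer. The totals for a leaf must agree with its valid signature. The totals for $t$ in layer $(t,k)$ must agree with the totals for $t$ in the first layer of its parent. At the root they must describe $k$ copies of $(\emptyset,\emptyset,1)$.

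Each requirement splits into conditions on at most two variables in the same or consecutive layers, so it can be expressed by forbidden pairs. A satisfying assignment is exactly a choice of an element of $\mathcal R_k$ at each internal node, with a list of triples producing it, such that these elements derive the accepting signature by~\eqref{eq:rec}. After padding with dummy variables and forbidden values, we have $d=\calO(\tau)$ and $N=(n\tau)^{\calO(1)}$. This proves the first statement. The second follows from Lemma~\ref{lem:traces} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Fall Coloring}
In Lemma~\ref{lem:stars}, each hub needs its own color. In a fall coloring, hubs may share colors. The number of colors then does not depend on the number of layers, which allows us to work with pw-ETH.

\begin{theorem}\label{thm:fall}
All running times of Theorem~\ref{thm:alg} hold for \fallcol. Given a linear $w$-expression, \fallcol{} cannot be solved in time $f(w)n^{o(3^w)}$ unless CCH fails, and it cannot be solved in time $f(w)k^{o(3^w)}n^{\calO(1)}$ unless pw-ETH fails.
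\end{theorem}
\begin{proof}
For the algorithm, require $\xi=1$ in the definition of a valid signature. The proof of Lemma~\ref{lem:cert} then shows that a certificate exists exactly when there is a fall coloring with $k$ colors. Nothing else changes.

For hardness, take the realization of Section~\ref{sec:template}, where $H$ is a matching with $\lceil\log_3(4d+2)\rceil$ edges, and let $k=|\Omega|+3=\calO(dM)$. Following~\cite{JLL}, attach to each non-hub vertex $v$ a private clique of $k-1$ vertices, all adjacent to $v$. Hubs get no new neighbors, so a fall coloring restricts to a hub coloring of $G_k$. Conversely, every hub coloring extends to a fall coloring. The subgraph induced by the hubs has a proper $3$-coloring, with one class for the left hubs and guards, one for the right hubs with a tag in $J$, and one for the other right hubs. By Definition~\ref{def:real}, the new instance is equivalent to $\calI$.

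Place each private clique directly after its vertex $v$ in the order. In the proof of Lemma~\ref{lem:cuts}, this adds at most two groups of open vertices, namely $\{v\}$ and the listed part of its clique. We obtain a linear $w$-expression with $w=\log_3d+\calO(1)$, and the first lower bound follows.

For the second, let $\varphi$ be a $3$-CNF formula with a path decomposition of width $p$. Repeat bags so that each clause has its own bag containing its variables. For $2\le d\le\sqrt p$, build $\calI$ with one layer per bag. Split the bag into $d-1$ groups of size at most $\lceil(p+1)/(d-1)\rceil$, and use one variable for the truth assignments of each group. The last variable ranges over the satisfying assignments of the clause of that bag, and is a dummy if there is no such clause. Forbid inconsistent pairs within a layer and between consecutive layers, as well as all pairs involving an unused value. The bags containing a Boolean variable are consecutive, so $\calI$ is a yes-instance if and only if $\varphi$ is satisfiable.

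We have $M=2^{\calO(p/d)}$. So the resulting \fallcol{} instance has $k=2^{\calO(p/d)}$, $n=2^{\calO(p/d)}|\varphi|^{\calO(1)}$, and $3^w=\calO(d)$. Since $f$ is computable, we can let $d=d(p)$ tend to infinity so slowly that $f(w)\le p$ for large $p$. The assumed algorithm then decides $\varphi$ in time $2^{o(p)}|\varphi|^{\calO(1)}$.
\end{proof}

\section{Conclusion}
Under the Chained Clique Hypothesis, we determined the exponent of \bcol{} up to a constant factor for tree-width, clique-width, and Boolean-width. It is $2^w$, $3^w$, and $4^w$, respectively. For rank-width, the constant overhead in the width of our construction costs a factor $2^{\calO(w)}$ in the exponent. Is the right exponent $\Theta(2^{w^2/3})$, or can an algorithm save such a factor?

Our algorithm for clique-width needs an expression. Without one, we can use an optimal rank decomposition~\cite{HO}, whose width is at most the clique-width $w$. This gives time $f(w)n^{\calO(2^{w^2/3})}$. It remains open whether the exponent $\calO(3^w)$ can be reached when only the graph is given.

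\end{document}
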